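\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Giant-Atom Quantum Batteries at the Collective Speed Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two braided giant atoms can pass one quantum from a charger to a quantum battery without radiating. We determine how fast $N$ inverted giant atoms can charge $N$ cells through a Markovian waveguide, for every allowed amount of radiation. With $\gamma$ the relaxation rate per coupling point, the stored energy obeys $E(t)\le4\omega_0(1+q)^{\alpha}e^{2\gamma Nt}$, where $q$ is the mean number of lost photons and $\alpha=(5-\sqrt5)/4$. The bound holds for all geometries and all time-dependent couplings of bounded strength. We construct protocols that reach the resulting minimal charging time up to an additive $O(1/\gamma N)$. A static braided array radiates nothing, transfers all but $O(\ln N)$ quanta, and attains the largest lossless power, asymptotically $2\gamma\omega_0N^2/\ln N$. A nested stage that radiates a vanishing fraction of the energy multiplies this power by $1+\sqrt5$, and no protocol does better. Finally, a remote chiral link charges a large battery almost completely without pulse shaping.
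\end{abstract}

\maketitle

\textit{Introduction.}---A useful quantum battery (QB) must charge quickly and keep its energy~\cite{RMP}. Coupling many cells to a common field can make the charging power superextensive~\cite{Ferraro}, but an open field also carries energy away and ages the battery~\cite{Aging}. How much speed is compatible with how much loss is therefore a basic design question.

Two lines of work bear on it. (1) \textit{Interference protection.} Braided giant atoms (GAs) interact through a waveguide without decaying into it, also in all-to-all arrays~\cite{Kockum,Kannan}. Yan \textit{et al.}~\cite{Yan} used this effect to charge one cell without loss, at a power of about $0.72\gamma\omega_0$. They found nested and separated GAs inferior, and proposed remote chiral charging with shaped couplings. Later studies treated a finite band~\cite{Spectral} and driven bosonic emitters~\cite{Guo}, again with one charger and one cell. (2) \textit{Collective transfer.} Spin ensembles are powerful chargers~\cite{Huangfu,Qi}. For two equal ensembles with a postulated exchange interaction, nearly complete transfer was observed numerically and the speed-up was fitted by a power law~\cite{Central}. Times of order $\ln N/N$ are familiar from superradiance~\cite{Gross}, two-spin squeezing~\cite{Kitzinger}, and engine-assisted charging~\cite{Ito}. Simulations show efficient superradiant transport between ensembles in a waveguide~\cite{Fasser}, and the peak rate of collective emission obeys general bounds~\cite{Mok}. To our knowledge, the shortest charging time over all geometries, and its dependence on the loss, have remained open.

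In this work we solve that problem within the Markovian model of Ref.~\cite{Yan}. If at most $Q\le N$ photons may be lost on average, the shortest time in which $N$ cells reach a fixed fraction $1-\epsilon$ of their capacity is
\begin{equation}
T_*=\frac{\ln N-\alpha\ln(1+Q)+O_\epsilon(1)}{2\gamma N},\quad
\alpha=\frac{5-\sqrt5}{4}.
\label{main}
\end{equation}
The braided configuration is thus \textit{optimal when no photon may be lost}. The nested configuration, although inferior for one cell, \textit{supplies the fastest start once some loss is allowed}. All results are analytical, and complete proofs are given in the Supplemental Material (SM) below.

\textit{Model.}---The charger $A$ and the battery $B$ each consist of $N$ two-level GAs of frequency $\omega_0$ ($\hbar=1$). Initially all chargers are excited, all cells are in the ground state, and the open waveguide is empty. Coupling point $p$ belongs to atom $j(p)$, sits at the phase $\theta_p=k_0x_p$, and has a complex amplitude $\kappa_p(t)$. Its bare relaxation rate is $|\kappa_p|^2$. With $s_p=\kappa_p\sigma^-_{j(p)}$, the master equation is~\cite{Kockum,Yan,WangLi}
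\begin{align}
\dot\rho&=-i[H_c+H_w,\rho]+D[L_R]\rho+D[L_L]\rho,\label{ME}\\
H_w&=\tfrac12\sum_{p,l}\sin|\theta_p-\theta_l|\,s_p^\dagger s_l,\nonumber\\
L_{R,L}&=\tfrac1{\sqrt2}\sum_pe^{\mp i\theta_p}s_p,\nonumber
\end{align}
where $D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The control $H_c(t)$ may be any Hamiltonian that conserves the excitation numbers of $A$ and $B$ separately. It includes arbitrary detunings and arbitrary interactions inside either device.

A \textit{protocol} is any choice of $H_c$, of the number and positions of the points, and of amplitudes satisfying
\begin{equation}
\sum_{p:\,j(p)=j}|\kappa_p(t)|\le2\sqrt\gamma\quad\text{for every atom }j.
\label{budget}
\end{equation}
This is the coupling strength of the two-point GAs of Ref.~\cite{Yan}. Our constructions use $H_c=0$ and two active points of rate $\gamma$ per atom. We write $A^\pm=\sum_{j\in A}\sigma_j^\pm$, $B^\pm=\sum_{j\in B}\sigma_j^\pm$, and
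\begin{equation}
\tau=2\gamma Nt,\qquad\varphi=\frac{1+\sqrt5}2,\qquad\alpha=1-\frac1{2\varphi}.
\end{equation}

\textit{QB performance indicators.}---Let $n$ be the mean number of excited cells and $h$ the mean number of de-excited chargers. The stored energy is $E=\omega_0n$. The mean number of lost photons is
\begin{equation}
q=h-n=\int_0^t\langle L_R^\dagger L_R+L_L^\dagger L_L\rangle\,dt'.
\end{equation}
The ergotropy $\mathcal E\le E$ is the largest work that a unitary can extract from the battery~\cite{Ergo}, and the average power is $\mathcal P=\mathcal E/t$. For $0<\epsilon<1$, the time $T_*(N,Q,\epsilon)$ is the infimum, over all protocols, of the times at which $\mathcal E\ge(1-\epsilon)N\omega_0$ and $q\le Q$.

In our constructions the battery stays in its symmetric subspace, of dimension $N+1$. A unitary maps that subspace onto the states with at most one excitation, so
\begin{equation}
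\mathcal E\ge E-\omega_0.
\label{erg}
\end{equation}
Independent $\pi$ pulses already extract $2E-N\omega_0$. A nearly full battery therefore needs no collective discharge.

\textit{Charging characteristics of braided arrays.}---Let every cell couple at $\theta=0$ and $3\pi$, and every charger at $5\pi/2$ and $7\pi/2$, all with $\kappa_p=\sqrt\gamma$. Here and below, the $N$ points of a cluster may be spread by whole wavelengths, provided the clusters keep their order. Equation~(\ref{ME}) gives
\begin{equation}
H_w=H_0\equiv\gamma(A^+B^-+A^-B^+),\quad L_R=L_L=0.
\label{braid}
\end{equation}
The array is exactly lossless for every $N$. Define
\begin{equation}
t_c=\frac{\ln[4(N+1)/c]}{2\gamma(N+1)}.
\end{equation}

\textbf{Result 1.} \textit{For each fixed $c>0$, as $N\to\infty$,}
\begin{align}
\frac{\mathcal E(t_c)}{N\omega_0}&\to1-ce^cE_1(c),\label{curve}\\
\mathcal E(2t_c)&=[N-O(\ln N)]\,\omega_0,\label{deficit}\\
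p_{\rm full}(2t_c)&\to[2cK_0(c)]^2.\label{full}
\end{align}
\textit{Here $p_{\rm full}$ is the probability that all $N$ cells are excited, $E_1$ is the exponential integral, and $K_0$ is the modified Bessel function} (see SM, Sec.~S1).

The right side of Eq.~(\ref{curve}) tends to one as $c\to0$, so the power reaches $[2-o(1)]\gamma\omega_0N^2/\ln N$. In comparison, $N$ independent braided pairs with the same coupling strength deliver about $0.72\gamma\omega_0N$. For $c=0.6$, Eq.~(\ref{full}) shows that \textit{every cell of an arbitrarily large battery is charged with probability close to $0.87$}. Result~1 also proves the nearly complete transfer seen in Ref.~\cite{Central}, and shows that the speed-up is of order $N/\ln N$. Once the chargers are disconnected, the generator of Eq.~(\ref{ME}) vanishes and the charge is stored.

\textit{Speed limit for arbitrary configurations.}---Could more coupling points, chirality, or a time-dependent dark state do better? Put $x=(n+h)/2$. In Sec.~S2 of the SM we prove that every protocol obeys, in every state,
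\begin{align}
\frac{dx}{d\tau}&\le\varphi\,(2x+1),\label{rate1}\\
\Big|\frac{dx}{d\tau}\Big|&\le x+2+2\sqrt{(x+2)\,\frac{dq}{d\tau}}.\label{rate2}
\end{align}
The first inequality caps the collective gain. The second says that any gain above that of the braided array must be paid for with radiation. Integrating them gives the following bound.

\textbf{Result 2.} \textit{For every $N$, every protocol, and all $t$,}
\begin{equation}
E(t)\le4\omega_0\,[1+q(t)]^{\alpha}\,e^{2\gamma Nt}.
\label{limit}
\end{equation}
\textit{Moreover,}
\begin{equation}
\mathcal P\le\begin{cases}
2\gamma\omega_0N^2/\ln(1+N/2)&\text{if }q=0,\\[2pt]
2(1+\sqrt5)\gamma\omega_0N^2/\ln(1+2N)&\text{always.}
\end{cases}
\label{power}
\end{equation}
\textit{A lossless protocol needs $\tau\ge\ln[N^2/(8m+16)]$ to reach $n=N-m$ with $m\le N/2$.}

The static braided array thus has asymptotically the highest power of \textit{all} lossless protocols. These include protocols in which individual atoms radiate and only the many-body state is dark. The time $2t_c$ in Eq.~(\ref{deficit}) is likewise optimal to leading order among lossless protocols.

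\textit{Charging characteristics of nested arrays.}---Give each charger a third, switchable point at $\theta=\pi/2$. When this point is used in place of the one at $7\pi/2$, the chargers are nested inside the cells, and
\begin{equation}
\dot\rho=-i[2H_0,\rho]+4\gamma D[A^-]\rho.
\label{nest}
\end{equation}
The cells remain dark, while the chargers are superradiant. The arrangement resembles a cavity made of atomic mirrors~\cite{Chang}.

The mechanism can be read from the small transverse Bloch components $a$ and $b$ of the two devices. In the braided array $(a,b)$ grows according to the matrix $\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so the charge rises as $e^\tau$. In the nested array the matrix is $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, and the charge rises as $e^{2\varphi\tau}$, the rate allowed by Eq.~(\ref{rate1}). Most of the charging time is spent amplifying quantum fluctuations, when little energy is at stake. We therefore insert a nested stage near the start, and return to the braided setting before the allowed loss is exceeded.

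\textbf{Result 3.} \textit{For each $\epsilon$ there are $C_\epsilon$ and $N_\epsilon$ such that, for all $N\ge N_\epsilon$ and all $0\le Q\le N$,}
\begin{equation}
\big|2\gamma NT_*-\ln N+\alpha\ln(1+Q)\big|\le C_\epsilon.
\label{opt}
\end{equation}
\textit{A braided--nested--braided sequence achieves this time} (see SM, Sec.~S3).

This is Eq.~(\ref{main}), and it shows that the exponent $\alpha$ in Eq.~(\ref{limit}) cannot be lowered. Taking $Q=N/\ln N$ and letting $\epsilon\to0$ slowly saturates the second line of Eq.~(\ref{power}) asymptotically. \textit{Radiating a vanishing fraction of the energy raises the optimal power by the factor $1+\sqrt5\approx3.24$.}

\textit{Remote chiral charging using GA arrays.}---For remote charging, let the chargers couple at $\theta=0,\pi/2$ and the cells at $\Theta+\pi/2,\Theta+\pi$, where $\Theta$ is a positive multiple of $2\pi$. Each atom has amplitude $\sqrt\gamma$ at its first point and $i\sqrt\gamma$ at its second~\cite{WangLi}. Then
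\begin{equation}
H_w=H_0,\quad L_R=\sqrt{2\gamma}\,(A^--iB^-),\quad L_L=0.
\label{chiral}
\end{equation}
This is a cascaded system, in which the distance enters only as a delay~\cite{Cascade}. For $N=1$ the cell population is $(2\gamma t)^2e^{-2\gamma t}\le4/e^2$. For this reason single quanta are transferred with shaped couplings~\cite{Yan} or many tailored coupling points~\cite{Diekmann}. A large array needs neither.

\textbf{Result 4.} \textit{With the constant couplings of Eq.~(\ref{chiral}), for each $\epsilon$ and all large $N$, the ergotropy reaches $(1-\epsilon)N\omega_0$ at a time $[\ln N+O_\epsilon(1)]/(2\gamma N)$} (see SM, Sec.~S3).

Apart from the flight time, the remote battery charges as fast as the braided one to leading order. Physically, a superradiant pulse is symmetric in time, so an identical ensemble can absorb it by the time-reversed process~\cite{Superabs}.

\textit{Conclusion.}---The protocols use ingredients already developed or proposed for superconducting GAs: braided connections~\cite{Kannan} and couplers with tunable amplitude and phase~\cite{WangLi}. Equation~(\ref{ME}) requires $\gamma N$ to be small compared with $\omega_0$ and with the inverse flight time across the array (across each device, for the chiral link). Large $N$ is understood within that regime, and decay outside the waveguide is not included. Our comparison with independent pairs fixes the coupling per atom, so it describes a collective speed-up, not an advantage at fixed Hamiltonian norm~\cite{Gyhm}. Result~2 is explicit at every $N$. The other results are asymptotic, and we have not determined the size at which the nested stage begins to help.

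In summary, lossless giant-atom charging extends from one cell to $N$ cells with a gain of order $N/\ln N$ in the power per cell, and this gain is optimal. Equation~(\ref{main}) gives the entire trade-off between charging time and radiation. Whether retardation changes its constants is a natural next question.

\onecolumngrid
\section*{Supplemental Material}

Throughout, $C$ denotes a constant independent of $N$ and $Q$ that may change from line to line.

\subsection*{S1. The braided array: proof of Result 1}

Let $|j\rangle$ be the product of Dicke states with $j$ excited cells and $N-j$ excited chargers. Write the state as $\sum_{j=0}^N(-i)^j\psi_j|j\rangle$. Put $M=N+1$, $r=\gamma Mt$, and $k(y)=y(M-y)$. Since $\langle j+1|H_0|j\rangle=\gamma k(j+1)$,
\begin{equation}
\partial_r\psi=\mathcal K\psi,\qquad
(\mathcal K\psi)_j=\frac{k(j)\psi_{j-1}-k(j+1)\psi_{j+1}}{M},\qquad\psi_j(0)=\delta_{j0}.
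\end{equation}
The matrix $\mathcal K$ is real and antisymmetric. Hence, for a trial vector $f$ with residual $R=\partial_rf-\mathcal Kf$, the error $\|\psi-f\|$ grows by at most $\int\|R\|\,dr$. We use the running parameters
\begin{equation}
c=4Me^{-2r},\qquad\nu=M/c,\qquad\mu=Mc.
\end{equation}
The first agrees with the label of $t_c$.

\textit{Early times.} Take the two-mode squeezed state $\beta_j=\operatorname{sech}r\,\tanh^jr$, restricted to $j\le N$. It satisfies $\partial_r\beta_j=j\beta_{j-1}-(j+1)\beta_{j+1}$, so
\[
MR_j=j^2\beta_{j-1}-(j+1)^2\beta_{j+1}=j\,\partial_r\beta_j-(j+1)\beta_{j+1}.
\]
With $\bar n=\sinh^2r$, the moments of the geometric distribution give $\sum_{j\ge0}j^2(\partial_r\beta_j)^2=14\bar n^2+11\bar n+1$ and $\sum_{j\ge0}j^2\beta_j^2=2\bar n^2+\bar n$. Therefore
\begin{equation}
\|\psi-\beta\|\le Ce^{2r}/M.
\label{early}
\end{equation}

\textit{Later times.} With $w=y/(M-y)$, define
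\begin{equation}
\Psi(y)=\frac{\sqrt{cM}}{M-y}\,e^{-cw/2}\quad(-\tfrac12\le y<M),\qquad\Psi(y)=0\quad(y\ge M).
\end{equation}
This function is smooth, and $\Psi^2dy=ce^{-cw}dw$. Direct differentiation gives $M\partial_r\Psi=-2k\Psi'-k'\Psi$, where primes denote $y$ derivatives. The trial vector is $\Psi$ sampled at $y=j+\frac12$. Write $\Psi_\pm=\Psi(y\pm1)$. Since $k(y\pm\frac12)=k-\frac14\pm\frac12k'$, the residual is
\[
MR_j=k\,(\Psi_+-\Psi_--2\Psi')+\tfrac12k'(\Psi_++\Psi_--2\Psi)-\tfrac14(\Psi_+-\Psi_-).
\]
Taylor's formula with integral remainder then yields
\begin{equation}
|R_j|^2\le C\int_{j-1/2}^{j+3/2}\Big[\Big(1+\frac{|k|}M\Big)^2|\Psi'''|^2+|\Psi''|^2+\frac{|\Psi'|^2}{M^2}\Big]dy.
\label{res}
\end{equation}

For $1\le c\le M$, put $X=cw\ge-\frac12$ and $\xi=1+X/c$. Then $\Psi=\nu^{-1/2}\xi e^{-X/2}$, $\partial_y=\nu^{-1}\xi^2\partial_X$, and $k/M=\nu X/\xi^2$. Thus $|\Psi^{(i)}|\le C\nu^{-i}(2+X)^{2i}\Psi$ for $i\le3$. As $\Psi^2dy=e^{-X}dX$, Eq.~(\ref{res}) gives $\|R\|\le C\nu^{-2}$.

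For $c\le1$, put $m=M-y$. Then $|k|/M\le m$ and $\Psi=e^{c/2}\mu^{-1/2}g(m/\mu)$, with $g(z)=z^{-1}e^{-1/(2z)}$. By scaling, $\|m^\ell\Psi^{(i)}\|_{L^2}\le C\mu^{\ell-i}$ for $0\le\ell<i+\frac12$. Introduce the weighted norm $\|f\|_*^2=\sum_j(N-j+1)f_j^2$. As long as $\mu$ exceeds a fixed positive constant, Eq.~(\ref{res}) gives
\begin{equation}
\|R\|\le C\mu^{-2},\qquad\|R\|_*\le C\mu^{-3/2}.
\label{late}
\end{equation}

\textit{Matching.} We change trial vectors at $c=M^{2/3}$, where $\nu=M^{1/3}$. With $y=j+\frac12$ and $\lambda=-2\ln\tanh r=\nu^{-1}+O(\nu^{-3})$, we have $\beta_j=[2\sinh(\lambda/2)]^{1/2}e^{-\lambda y/2}$. This vector is within $O(\nu^{-2})$ of $\nu^{-1/2}e^{-y/2\nu}$. On the other hand, $\Psi=\nu^{-1/2}\xi e^{-\xi y/2\nu}$, and $0\le\xi-1\le2y/M$ for $y\le M/2$. So $\Psi$ is within $O(\nu/M)$ of the same vector, since the tails at $y>M/2$ are exponentially small in $M/\nu$. Adding Eq.~(\ref{early}) and the integrated residuals, we obtain
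\begin{equation}
\|\psi-\Psi\|=O(M^{-2/3})\qquad\text{for }M^{-2/3}\le c\le M^{2/3}.
\label{approx}
\end{equation}

\textit{Consequences.} For fixed $c$, Riemann sums converge to integrals, and
\[
\frac nN\to\int_0^\infty\frac w{1+w}\,ce^{-cw}dw=1-ce^cE_1(c).
\]
Together with Eq.~(\ref{erg}), this is Eq.~(\ref{curve}).

The matrix of $H_0$ is symmetric and invariant under $j\to N-j$. Splitting the evolution into two halves therefore gives
\[
|\langle N|e^{-2iH_0t_c}|0\rangle|=\Big|\sum_j\psi_j(t_c)\psi_{N-j}(t_c)\Big|\to c\int_0^\infty e^{-c(w+1/w)/2}\,\frac{dw}w=2cK_0(c),
\]
which is Eq.~(\ref{full}).

Finally, fix $c_0>0$. At time $2t_{c_0}$ the parameter $\mu$ equals $\mu_f=c_0^2/4$. Any real solution of $\partial_rf=\mathcal Kf$ satisfies
\[
\partial_r\|f\|_*^2=-\frac2M\sum_jk(j+1)f_jf_{j+1}\le\sum_j\frac{k(j)+k(j+1)}Mf_j^2\le2\|f\|_*^2.
\]
An error made at parameter $\mu$ is thus amplified by at most $(\mu/\mu_f)^{1/2}$ in the weighted norm. The error~(\ref{approx}) at $c=M^{-2/3}$ keeps its ordinary norm, and $\|\cdot\|_*\le\sqrt M\|\cdot\|$. By Eq.~(\ref{late}), at the final time
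\[
\|\psi-\Psi\|_*\le O(M^{-1/6})+C\int_{\mu_f}^\infty\mu^{1/2}\mu^{-3/2}\,\frac{d\mu}\mu=O(1).
\]
There $\Psi^2\le C/m^2$, so $\|\Psi\|_*^2=O(\ln N)$. Hence $N-n\le\|\psi\|_*^2=O(\ln N)$, which proves Eq.~(\ref{deficit}). \hfill$\square$

\subsection*{S2. The speed limit: proof of Result 2}

\textit{Correlations.} Fix a time and an arbitrary state. Let $\mathsf C_{jk}=\langle\sigma_j^+\sigma_k^-\rangle$. Let $\mathsf D$ be the same matrix, except that $\mathsf D_{jj}=1-\mathsf C_{jj}$ for $j\in A$. The diagonal blocks of $\mathsf D$ have traces $h$ and $n$.

The matrices $\mathsf C$ and $\widetilde{\mathsf C}_{jk}=\langle\sigma_k^-\sigma_j^+\rangle$ are both positive semidefinite, and they agree off the diagonal. Let $P_A$ and $P_B$ be the coordinate projectors. Comparing diagonals gives
\begin{equation}
\mathsf D_{AA}=\widetilde{\mathsf C}_{AA}\ge0,\quad\mathsf D_{BB}=\mathsf C_{BB}\ge0,\quad
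\mathsf D+P_A\ge\mathsf C\ge0,\quad\mathsf D+P_B\ge\widetilde{\mathsf C}\ge0.
\label{psd}
\end{equation}
A positive semidefinite block matrix $\left(\begin{smallmatrix}X&Z\\Z^\dagger&Y\end{smallmatrix}\right)$ has $Z=X^{1/2}UY^{1/2}$ with $\|U\|\le1$. Its norm is therefore at most $\|X\|+\|Y\|$, and the Frobenius norm of $Z$ obeys
\begin{equation}
\|Z\|_F^2\le\min\{\|X\|\operatorname{tr}Y,\ \|Y\|\operatorname{tr}X\}.
\label{block}
\end{equation}
Applied to $\mathsf D+P_A$, this gives $\|\mathsf C\|\le2x+1$ and $\|\mathsf C_{AB}\|_F^2\le(h+1)n$.

\textit{Energy flow.} Put $G_{pl}=\langle s_p^\dagger s_l\rangle$ and $\theta_{pl}=\theta_p-\theta_l$. Let $z_p=1$ at the points of cells and $z_p=-1$ at those of chargers. The control $H_c$ changes neither $n$ nor $h$, so Eq.~(\ref{ME}) gives
\begin{equation}
2\dot x=-\operatorname{Re}\sum_{p,l}z_p\,e^{i|\theta_{pl}|}G_{pl}.
\label{flow}
\end{equation}

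\textit{Proof of Eq.~(\ref{rate1}).} Since $G$ is Hermitian, Eq.~(\ref{flow}) reads
\[
2\dot x=\Phi_A-\Phi_B+2\sum_{p\in B,\,l\in A}\sin|\theta_{pl}|\operatorname{Im}G_{pl},\qquad
\Phi_J=\sum_{p,l\in J}\cos\theta_{pl}\,G_{pl}\ge0.
\]
Distinct chargers satisfy $|\mathsf C_{jk}|\le(\mathsf D_{jj}\mathsf D_{kk})^{1/2}$. With Eq.~(\ref{budget}), this gives $\Phi_A\le4\gamma\sum_{j,k\in A}|\mathsf C_{jk}|\le4\gamma N(h+1)$. The last term is at most $8\gamma N\|\mathsf C_{AB}\|_F$. Hence
\[
\frac{dx}{d\tau}\le(h+1)+2\sqrt{(h+1)n}\le(1+\varphi^{-1})(h+1)+\varphi n=\varphi(2x+1).
\]

\textit{Proof of Eq.~(\ref{rate2}).} Write $\kappa_p=2\sqrt\gamma\,w_pe^{i\chi_p}$ with $w_p\ge0$. Each atom has total weight at most 1. Cut the waveguide into a left part $I_-$ and a right part $I_+$, each of weight at most $N$. If necessary, split one point into two coincident points, which leaves Eq.~(\ref{ME}) unchanged. For $p\in I_-$ use the identity
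\[
e^{i|\theta_{pl}|}=e^{-i\theta_{pl}}+2i\sin\theta_{pl}\,\mathbf 1_{\theta_l<\theta_p},
\]
and for $p\in I_+$ use its mirror image. The first term involves only the field leaving through the nearer end. The second involves only points on the same side. Thus
\begin{equation}
2|\dot x|\le\sqrt2\,|\langle Y_-^\dagger L_L\rangle|+\sqrt2\,|\langle Y_+^\dagger L_R\rangle|+J_-+J_+,
\label{split}
\end{equation}
where
\[
Y_\pm=\sum_{p\in I_\pm}z_pe^{\mp i\theta_p}s_p,\qquad
J_\pm=\sum_{p,l\in I_\pm}|\sin\theta_{pl}|\,|\operatorname{Im}G_{pl}|.
\]
Expand $Y_\pm$ in the operators $\sigma_j^-$. By Eq.~(\ref{budget}), the squared moduli of all coefficients of $Y_-$ and $Y_+$ sum to at most $8\gamma N$. Hence $\sum_\pm\langle Y_\pm^\dagger Y_\pm\rangle\le8\gamma N\|\mathsf C\|$. By the Cauchy--Schwarz inequality, the first two terms of Eq.~(\ref{split}) total at most $4[\gamma N(2x+1)\dot q]^{1/2}$.

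To bound $J_\pm$, fix one side. For its points define $V_{jp}=\sqrt{w_p}\,e^{i\chi_p}\delta_{j,j(p)}$, so that $\|V\|\le1$. Set
\[
S=V^\dagger\mathsf DV,\qquad F_{A}=V^\dagger P_{A}V,\qquad F_B=V^\dagger P_BV,\qquad T=\operatorname{tr}S.
\]
The matrices $F_A$ and $F_B$ lie between 0 and 1 and occupy different blocks. By Eq.~(\ref{psd}), the matrices $S_{AA}$, $S_{BB}$, $S+F_A$, and $S+F_B$ are positive semidefinite.

Let $T_A$ and $T_B$ be the traces of the diagonal blocks of $S$. Equation~(\ref{block}) bounds $\|S_{AB}\|_F^2$ both by $(T_A+1)T_B$ and by $T_A(T_B+1)$. Therefore $\|S\|_F^2\le T^2+T$. Transposition preserves positivity, so also
\[
0\le\operatorname{tr}[(S+F_A)(S+F_B)^{\mathsf T}]\le\sum_{p,l}S_{pl}^2+T.
\]
Combining the two estimates,
\[
\sum_{p,l}(\operatorname{Im}S_{pl})^2=\tfrac12\Big(\|S\|_F^2-\sum_{p,l}S_{pl}^2\Big)\le\tfrac12(T+1)^2.
\]
The geometric factor obeys a similar bound:
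\[
\sum_{p,l}w_pw_l\sin^2\theta_{pl}=\tfrac12\Big(\sum_pw_p\Big)^2-\tfrac12\Big|\sum_pw_pe^{2i\theta_p}\Big|^2\le\tfrac12N^2.
\]

Now $G_{pl}=4\gamma\sqrt{w_pw_l}\,S_{pl}$ unless $p$ and $l$ belong to the same charger. In that case the difference is at most $4\gamma w_pw_l$ in modulus, and these corrections total at most $4\gamma N$ over both sides. The traces for the two sides satisfy $T_-+T_+\le2x$. The Cauchy--Schwarz inequality gives
\[
J_-+J_+\le2\gamma N(T_-+T_++2)+4\gamma N\le4\gamma N(x+2).
\]
Inserting this in Eq.~(\ref{split}) yields $|dx/d\tau|\le x+2+[2(2x+1)\,dq/d\tau]^{1/2}$, which implies Eq.~(\ref{rate2}).

\textit{Integration.} Since $x(0)=0$, Eq.~(\ref{rate1}) gives
\begin{equation}
n+h+1\le e^{2\varphi\tau}.
\label{gold}
\end{equation}
Fix a final time $\tau$. Put $Q=q(\tau)$ and $\tau_1=\ln(1+Q)/(2\varphi)$. If $\tau\le\tau_1$, Eq.~(\ref{gold}) gives $n\le(1+Q)e^{\tau-\tau_1}$. Otherwise let $Z=\sqrt{x+2}$. Equation~(\ref{rate2}) becomes $dZ/d\tau\le Z/2+\sqrt{dq/d\tau}$, so
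\[
e^{-(\tau-\tau_1)/2}Z(\tau)\le Z(\tau_1)+\int_{\tau_1}^\tau e^{-(s-\tau_1)/2}\sqrt{dq/ds}\,ds\le\sqrt{2+Q/2}+\sqrt Q\le2\sqrt{1+Q}.
\]
Since $n\le x$, in both cases $n\le4(1+Q)e^{\tau-\tau_1}=4(1+Q)^\alpha e^\tau$. This is Eq.~(\ref{limit}).

If $q=0$, then $x=n$ and Eq.~(\ref{rate2}) gives $n\le2(e^\tau-1)$. In general $n\le(e^{2\varphi\tau}-1)/2$. Each bound divided by $\tau$ is increasing, and $n\le N$. Evaluating at the time where the bound equals $N$ proves Eq.~(\ref{power}).

Equation~(\ref{rate2}) holds in every state, so we may exchange the names $A$ and $B$ in it. This replaces $x$ by $N-x$. A lossless protocol therefore obeys $|dn/d\tau|\le\min(n,N-n)+2$. Integrating from $0$ to $N-m$ gives $\tau\ge\ln[(N/2+2)^2/(2m+4)]\ge\ln[N^2/(8m+16)]$. \hfill$\square$

\subsection*{S3. Nested and chiral charging: proof of Results 3 and 4}

The lower bound on $T_*$ in Eq.~(\ref{opt}) follows at once from Eq.~(\ref{limit}). The upper bounds need more than mean-field theory, because the initial state is an unstable fixed point and $\tau$ grows with $N$. We follow the exact Husimi distribution instead.

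\textit{Exact phase-space equation.} Parametrize the two Bloch spheres by
\[
\langle\sigma^-\rangle=a/2,\ \ \langle\sigma^z\rangle=u\quad\text{(chargers)},\qquad
\langle\sigma^-\rangle=-ib/2,\ \ \langle\sigma^z\rangle=-v\quad\text{(cells)},
\]
with $|a|^2+u^2=|b|^2+v^2=1$. The initial point is $u=v=1$. From now on primes denote $\tau$ derivatives. The mean-field equations are
\begin{equation}
a'=uf,\quad u'=-\operatorname{Re}(\bar af),\qquad b'=vg,\quad v'=-\operatorname{Re}(\bar bg),
\label{mf}
\end{equation}
with $f$ and $g$ as follows.
\[
\begin{array}{l|c|c|c|c}
&(f,g)&(Y_1,Y_2)&\lambda&\lambda_-\\\hline
\text{braided}&(b/2,\ a/2)&(a+b,\ a-b)/\sqrt2&1/2&-1/2\\
\text{nested}&(a+b,\ a)&(\varphi a+b,\ a-\varphi b)/\sqrt{1+\varphi^2}&\varphi&-1/\varphi\\
\text{chiral}&(a/2,\ a-b/2)&(a,\ a-b)&1/2&-1/2
\end{array}
\]
The table also lists coordinates $Y\in\mathbb C^2$ near the initial point, in which
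\begin{equation}
Y'=\operatorname{diag}(\lambda,\lambda_-)\,Y+O(|Y|^3).
\label{normal}
\end{equation}
Let $\mathcal V$ be the vector field~(\ref{mf}). Let $\mathbb P$ and $\mathbb E$ refer to the Husimi probability density $[(N+1)/4\pi]^2\operatorname{tr}(\rho\,\Pi_A\otimes\Pi_B)$, where $\Pi_{A,B}$ project on spin coherent states. For a collective spin $\mathbf S$ with Bloch vector $\mathbf e$ one has $\mathbb E[e_i]=2\langle S_i\rangle/(N+2)$. In particular,
\begin{equation}
\mathbb E[(1-v)/2]=(n+1)/(N+2).
\label{mean}
\end{equation}

\textbf{Lemma 1.} \textit{In each of the three settings there is a smooth second-order differential operator $\mathcal R$, independent of $N$, such that $\frac d{d\tau}\mathbb E[F]=\mathbb E[\mathcal VF]+N^{-1}\mathbb E[\mathcal RF]$ for all smooth $F$.}

\textit{Proof.} We use the standard differential rules for spin coherent states~\cite{Narducci}. For $\Pi=[(1+\mathbf e\cdot\boldsymbol\sigma)/2]^{\otimes N}$, the commutator $[S_i,\Pi]$ is an infinitesimal rotation. The anticommutator is $\{S_i,\Pi\}=(Ne_i+\nabla_i)\Pi$, where $\nabla$ is the tangential gradient. So left or right multiplication by $S_i$ acts on $\Pi$ as $Ne_i/2$ plus an $N$-independent complex vector field.

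Each generator is quadratic in the spins, and its terms of order $N^2$ cancel in the commutator and in the dissipator. Divide by $2\gamma N$ and integrate by parts. This gives the stated form, with some $N$-independent first-order operator in place of $\mathcal V$. To identify it, take $\rho$ to be a product of coherent states and let $N\to\infty$. The choice $F=1$ shows that the operator has no zeroth-order term. Choosing the Bloch components for $F$ shows that it is the mean-field vector field. \hfill$\square$

Consequently, if a smooth family $F_\tau$ satisfies $(\partial_\tau+\mathcal V)F_\tau\ge0$, then over a stage of duration $s$
\begin{equation}
\mathbb E_s[F_s]\ge\mathbb E_0[F_0]-\frac CN\int_0^s\|F_\tau\|_{C^2}\,d\tau.
\label{sub}
\end{equation}

\textit{Amplification.} In the chart $u,v>0$, define the angle $\vartheta(Y)=\arctan|Y_2/Y_1|$ and the sectors
\[
\mathcal S(\vartheta_0,r,R)=\{\vartheta(Y)\le\vartheta_0,\ r\le|Y|\le R\}.
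\]

\textbf{Lemma 2.} \textit{There is a constant $\zeta_0>0$ with the following property. Let $5^\circ\le\vartheta_0\le70^\circ$, $s\ge0$, and $0<r\le R\le\zeta_0e^{-\lambda s}$. Then the flow for time $s$ stays in the chart and maps $\mathcal S=\mathcal S(\vartheta_0,r,R)$ into $\mathcal S'=\mathcal S(\vartheta_0+5^\circ,re^{\lambda s}/30,30Re^{\lambda s})$. Moreover, $\mathbb P_s(\mathcal S')\ge\mathbb P_0(\mathcal S)-C/(Nr^2)$, with $C$ independent of $s$, $r$, and $R$.}

\textit{Proof.} Let $\chi$ be smooth and nondecreasing, equal to 0 on $(-\infty,-1]$ and to 1 on $[0,\infty)$. For $0\le\tau\le s$ put $\eta=e^{2\lambda(\tau-s)}\le1$, $r_\tau=\frac r3e^{\lambda\tau-\eta}$, $R_\tau=Re^{\lambda\tau+\eta}$, and
\[
F_\tau=\chi\Big(\frac{\vartheta_0-\vartheta}{5^\circ}\Big)\,\chi\Big(\ln\frac{|Y_1|}{r_\tau}\Big)\,\chi\Big(\ln\frac{R_\tau}{|Y_1|}\Big),
\]
extended by zero outside the chart. Since $\cos70^\circ>1/3$, we have $F_0=1$ on $\mathcal S$. On the support of $F_\tau$ we have $\vartheta\le75^\circ$, so
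\[
re^{\lambda\tau}/(3e^2)\le|Y|\le4|Y_1|\le4e^2Re^{\lambda\tau}\le30\zeta_0\sqrt\eta.
\]
In particular, $F_s$ vanishes outside $\mathcal S'$.

For small enough $\zeta_0$, Eq.~(\ref{normal}) gives two estimates on this support. First, $|(\ln|Y_1|)'-\lambda|\le C\zeta_0^2\eta\le\eta'$. Second, $(\ln\tan\vartheta)'\le\lambda_--\lambda+C\zeta_0^2<0$ wherever $\vartheta\ge5^\circ$. Each factor of $F_\tau$ is therefore nondecreasing along the flow there, and $(\partial_\tau+\mathcal V)F_\tau\ge0$. This proves the statement about the flow. By scaling, $\|F_\tau\|_{C^2}\le Cr^{-2}e^{-2\lambda\tau}$, and Eq.~(\ref{sub}) proves the probability bound. \hfill$\square$

\textit{Completing the charge.} Let $d^2=|a-b|^2+(u-v)^2$. In both the braided and the chiral setting, Eq.~(\ref{mf}) gives
\begin{equation}
(d^2)'=-\tfrac12(u+v)\,d^2,\qquad\text{and}\qquad v'=-\tfrac12(1-v^2)\ \text{ on }d=0.
\label{dist}
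\end{equation}

\textbf{Lemma 3.} \textit{In the braided or chiral setting, fix $K\ge1$ and $\delta>0$. For every sufficiently small $\zeta$ there is a time $s_*$, independent of $N$, such that}
\[
\mathbb E_{s_*}[(1-v)/2]\ge(1-\delta)\,\mathbb P_0\big(\mathcal S(70^\circ,\zeta/K,K\zeta)\big)-O(1/N).
\]

\textit{Proof.} Put $\zeta_1=\zeta_0/K$ and run the flow for the time $2\ln(\zeta_1/\zeta)$. By Lemma~2, the sector stays in the region $u,v>0$ and ends in the shell $\zeta_1/(30K)\le|Y|\le30\zeta_0$. By Eq.~(\ref{dist}), $d$ remains $O(K\zeta)$.

As $\zeta\to0$, the image thus approaches the part of this shell with $d=0$. That set is compact and excludes the initial point, so on it the flow drives $v$ to $-1$ uniformly. By continuous dependence on initial data, for small $\zeta$ a further fixed time brings the whole image into $(1-v)/2\ge1-\delta$. Let $s_*$ be the total time. Now apply Eq.~(\ref{sub}), with $F_\tau$ the function $(1-v)/2$ composed with the flow for time $s_*-\tau$. \hfill$\square$

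\textit{Quantum seed.} It remains to show that fluctuations place the state in a sector.

\textbf{Lemma 4.} \textit{Run the braided or chiral setting from the initial state for a fixed time $\tau_0$, and put $\xi=(e^{\tau_0}/N)^{1/2}$. For each $\delta>0$ there is $K\ge1$ such that $\liminf_{N\to\infty}\mathbb P\big(\mathcal S(5^\circ,\xi/K,K\xi)\big)>1-\delta$ for all sufficiently large $\tau_0$.}

\textit{Proof.} Put $(a,b)=2(\tilde a,\tilde b)/\sqrt N$. As $N\to\infty$, the Dicke amplitudes of a spin coherent state tend to those of an oscillator coherent state.

In the braided case, Eq.~(\ref{early}) applies with $r\to\tau_0/2$. The Husimi density of $(\tilde a,\tilde b)$ tends pointwise to
\[
\pi^{-2}\operatorname{sech}^2r\,\exp\big[-|\tilde a|^2-|\tilde b|^2+2\tanh r\operatorname{Re}(\tilde a^*\tilde b)\big].
\]
The limit is normalized, so the convergence also holds in $L^1$. In the limit, $N|Y_1|^2/4$ and $N|Y_2|^2/4$ are exponential variables with means $(1+e^{\tau_0})/2$ and $(1+e^{-\tau_0})/2$. The claim follows.

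In the chiral case the charger evolves on its own under $2\gamma D[A^-]$~\cite{Cascade}. Its state is diagonal in the Dicke basis. The number $j$ of de-excited chargers is a birth process with rates $(j+1)(1-j/N)$ in the time $\tau$. At $\tau_0$ it converges to the geometric law of mean $e^{\tau_0}-1$. Hence $N|Y_1|^2/4=|\tilde a|^2$ converges to an exponential variable of mean $e^{\tau_0}$.

To control $Y_2$, let $\Delta=2-u-v$. Then $|\mathcal V\Delta|\le C\Delta$ and $|\mathcal R\Delta|\le C$. Also $|\mathcal R\Delta^2|\le C\Delta$, because $|\nabla\Delta|^2\le2\Delta$. Initially $\mathbb E\Delta=O(1/N)$ and $\mathbb E\Delta^2=O(1/N^2)$. By Lemma~1 and Gr\"onwall's inequality, these orders persist up to the fixed time $\tau_0$. Equation~(\ref{dist}) implies $\mathcal Vd^2\le\Delta^2$, since the left side is at most 4 and is positive only where $\Delta>2$. Lemma~1 now gives
\[
\mathbb E|Y_2|^2\le\mathbb E\,d^2\le C(1+\tau_0)/N+O_{\tau_0}(N^{-2}),
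\]
with $C$ independent of $\tau_0$. For large $\tau_0$ this is negligible compared with $\xi^2$, and Markov's inequality completes the proof. \hfill$\square$

\textit{Proof of Result 3.} Put $\delta=\epsilon/4$ and choose the constants in the following order.
\begin{enumerate}
\item Take $K$ from Lemma~4.
\item Take $\zeta\le\zeta_0/(900K)$ and $s_*$ from Lemma~3, applied with $900K$ in place of $K$.
\item Take $\tau_0$ large enough for Lemma~4, and so large that the error $CK^2e^{-\tau_0}$ below is at most $\delta$.
\end{enumerate}
All of them depend only on $\epsilon$. For large $N$ define
\[
1+Q'=\min(1+Q,\zeta^2N),\qquad
s_1=\max\Big\{0,\frac{\ln(1+Q')}{2\varphi}-\tau_0\Big\},\qquad
s_2=\ln(\zeta^2N)-\tau_0-2\varphi s_1.
\]
Then $s_2\ge0$ and $\xi e^{\varphi s_1+s_2/2}=\zeta$. The protocol is braided for the time $\tau_0$, nested for $s_1$, and braided for $s_2+s_*$.

Only the nested stage radiates. If $s_1>0$, Eq.~(\ref{gold}) at the end of that stage gives $q\le h\le e^{2\varphi(\tau_0+s_1)}-1=Q'\le Q$. The loss constraint is therefore met.

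The braided and nested coordinates are both orthonormal. Their unstable complex lines meet at the angle $45^\circ-\arctan(1/\varphi)<14^\circ$, and the angle between complex lines obeys the triangle inequality. A switch thus preserves $|Y|$ and increases $\vartheta$ by less than $14^\circ$.

Start from Lemma~4 and apply Lemma~2 to the stages $s_1$ and $s_2$. The angle bound goes through the values $5^\circ,19^\circ,24^\circ,38^\circ,43^\circ$. The two probability errors total at most $CK^2/(N\xi^2)=CK^2e^{-\tau_0}\le\delta$. After these stages, the sector $\mathcal S(43^\circ,\zeta/(900K),900K\zeta)$ has probability at least $1-2\delta$.

Lemma~3 and Eq.~(\ref{mean}) then give $n\ge(1-3\delta)N-O(1)$. By Eq.~(\ref{erg}), $\mathcal E\ge(1-\epsilon)N\omega_0$ for large $N$, uniformly in $Q$. The total duration is
\[
\tau_0+s_1+s_2+s_*=\ln N-(2\varphi-1)s_1+O_\epsilon(1)=\ln N-\alpha\ln(1+Q)+O_\epsilon(1).
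\]
The last step uses $\ln(1+Q')=\ln(1+Q)+O_\epsilon(1)$, which holds for $Q\le N$. \hfill$\square$

\textit{Proof of Result 4.} Choose the constants in the same way for the chiral setting, and put $s_1=0$. Apply Lemmas 4, 2, and 3 over the consecutive intervals $\tau_0$, $s_2$, and $s_*$, with no switching. As before, $\mathcal E\ge(1-\epsilon)N\omega_0$ for large $N$, now at the time $\tau=\ln(\zeta^2N)+s_*=\ln N+O_\epsilon(1)$. \hfill$\square$

\end{document}
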